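\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\PMD}{P^{\rm MD}_{t,n}(M)}
\newcommand{\PFA}{P^{\rm FA}_{t,n}(M)}

\begin{document}

\title{Massive Connectivity with Massive MIMO: A Short Proof of Asymptotically Perfect Device Activity Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the detection of sporadically active devices by a base-station that has $M$ antennas and runs approximate message passing. Liu and Yu showed that the missed detection and false alarm probabilities given by state evolution vanish exponentially in $M$, at every iteration and for every system load. Their proof computes the error covariance of the denoiser explicitly, then invokes a uniform expansion of the incomplete gamma functions. This paper replaces the first step by a symmetry argument and the second by one derivative, which bounds both error probabilities from above and from below. The only estimate quoted is Stirling's formula. The proof gives the exact exponent and the exact prefactors, with an explicit relative error of order $1/M$ that is uniform over users and iterations. It also shows that the prefactors and remainders printed in the original theorem need correction, and it determines exactly when the printed formulas hold.
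\end{abstract}

\section{Introduction}

\subsection{Motivation}

In machine-type communications, a base-station (BS) serves a very large population of devices, few of which transmit at the same time. The pilots are too short to be orthogonal, so the BS has to identify the active devices from mutually interfering signals. The main theorem of Liu and Yu \cite[Theorem~4]{LiuYu} says that antennas overcome this interference. For a detector based on approximate message passing (AMP) with the minimum mean-squared error (MMSE) denoiser, both error probabilities in the large-system model decay exponentially in the number $M$ of BS antennas. This holds even with fewer pilot symbols than active devices.

The theorem has three parts: an asymptotic formula for each error probability, bounds independent of $M$ on the parameters of these formulas, and convergence to zero. A law of large numbers accounts only for the convergence, and a Chernoff bound misses the prefactors. The objective of this paper is to obtain all three parts by an argument about as short as a Chernoff bound.

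\subsection{Prior Work}

AMP is introduced in \cite{DMM}. Its state evolution is established in \cite{BM}, and for matrix-valued signals in \cite{JM,Cakmak}. It is applied to activity detection in \cite{CSY,LiuYu}. The vanishing of the detection error is extended to a range of thresholds in \cite{Senel} and to multi-cell networks in \cite{Multicell}.

The closest work is the proof in \cite{LiuYu} itself, which has two stages. The first derives the posterior mean and second moment of a Bernoulli-Gaussian vector and examines the error covariance entry by entry. This leads to a scalar recursion, from which the effective noise is seen to be bounded \cite[Appendices A and B]{LiuYu}. Bai and Larsson \cite{Bai} extend this stage to block-diagonal covariances, using sign symmetries of the explicit denoiser. The second stage writes the error probabilities as incomplete gamma functions. For each of them it quotes from \cite{Gautschi} the uniform expansion of Temme \cite{Temme}, then expands the error function that appears in it \cite[Appendices C and E]{LiuYu}.

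The tools used here instead are classical. The symmetry argument is the usual equivariance of Bayes estimators. Bounding a tail by differentiating its expected approximation is the familiar proof of Gordon's inequality for the Gaussian Mills ratio \cite{Gordon}; see \cite{Duembgen,Zlatanov}. Elementary bounds for gamma tails, or equivalently Poisson tails, appear in \cite{Glynn,Klar,Segura}. In particular, the first inequality in (\ref{eq:sandwich}) below is the central case of \cite[Section~3.1]{Segura}, and the leading term for a fixed threshold is in \cite[\S8.11(iii)]{DLMF}. No novelty is claimed for these tools.

\subsection{Main Contributions}

This paper gives a self-contained proof of \cite[Theorem~4]{LiuYu}, with corrected asymptotic formulas, in which both stages are simplified.

First, the denoiser is never computed. It suffices that a conditional mean commutes with unitary maps and is at least as accurate as the estimate zero. Thus neither the posterior moments nor the scalar recursion is needed.

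Second, no expansion of the incomplete gamma function or the error function is used. The single identity (\ref{eq:key}) gives matching upper and lower bounds for both types of error. These bounds hold at every finite $M$, so the dependence of the state on $M$ requires no separate uniformity argument.

The entire proof is in Appendices~\ref{app:state}--\ref{app:main}. Appendix~\ref{app:printed} serves only to compare the result with the formulas printed in \cite{LiuYu}. It derives them whenever they are true and disproves them otherwise.

\subsection{Organization}

Section~\ref{sec:model} gives the system model, and Section~\ref{sec:amp} treats the state evolution and the detector. Section~\ref{sec:finite} bounds the error probabilities for finite $M$. Section~\ref{sec:asym} states the main theorem. Section~\ref{sec:num} works out an example, and Section~\ref{sec:conc} concludes.

\subsection{Notation}

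Bold letters stand for vectors and matrices, $\bm I$ for the identity, and $(\cdot)^H$ for the conjugate transpose. We write $\CN(\bm 0,\bm\Sigma)$ for the circularly symmetric complex Gaussian law with covariance $\bm\Sigma$. Logarithms are natural. For $x>0$, let
\begin{equation}\label{eq:Jw}
J(x)=x-1-\log x,\qquad w(x)=\frac{x}{(1-x)^2}\quad(x\ne1).
\end{equation}
Both $J(x)$ and $1/w(x)=x+x^{-1}-2$ increase strictly from $0$ as $x$ moves away from $1$ in either direction.

\section{System Model}\label{sec:model}

We use the model of \cite{LiuYu}. A BS with $M$ antennas serves $N$ single-antenna users. User $n$ is active ($\alpha_n=1$) with probability $\epsilon\in(0,1)$ and is silent ($\alpha_n=0$) otherwise. It has a channel $\bm h_n\sim\CN(\bm0,\beta_n\bm I)$ in $\mathbb C^M$ and a pilot $\bm a_n\sim\CN(\bm0,\bm I/L)$ in $\mathbb C^L$. The BS knows the pilots and the gains $\beta_n>0$, and it observes
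\begin{equation}
\bm Y=\sqrt{\xi}\sum_{n=1}^N\alpha_n\bm a_n\bm h_n^T+\bm Z .
\end{equation}
Here $\xi>0$ is the pilot energy, and the entries of $\bm Z$ are $\CN(0,\sigma^2)$ with $\sigma^2>0$. All activities, channels, pilots and noise entries are independent.

In the large-system limit, $N,L\to\infty$ with $M$ fixed and $N/L\to\omega\in(0,\infty)$. The empirical law of the gains tends to a law $p_\beta$ with finite mean. The quantities $\epsilon,\omega,\xi,\sigma^2,p_\beta$ and $\beta_n$ do not depend on $M$.

\section{User Activity Detection via AMP}\label{sec:amp}

\subsection{State Evolution with the MMSE Denoiser}

At iteration $t$, vector AMP forms a matched-filter statistic for each user, denoises it, and updates a residual. State evolution describes this statistic in the large-system limit. For a user with gain $\beta$, it is
\begin{equation}\label{eq:decoupled}
\hat{\bm X}_{t,\beta}=\bm X_\beta+\bm\Sigma_t^{1/2}\bm V,\qquad \bm X_\beta=\alpha\bm h_\beta,
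\end{equation}
where $\alpha\sim{\rm Bernoulli}(\epsilon)$, $\bm h_\beta\sim\CN(\bm0,\beta\bm I)$ and $\bm V\sim\CN(\bm0,\bm I)$ are independent. For each $\beta$, the MMSE denoiser is the conditional mean, with error
\begin{equation}
\bm e_{t,\beta}=\bm X_\beta-\E[\bm X_\beta\,|\,\hat{\bm X}_{t,\beta}].
\end{equation}
The states are defined by
\begin{align}
\bm\Sigma_0&=\frac{\sigma^2}{\xi}\bm I+\omega\,\E[\bm X_\beta\bm X_\beta^H],\label{eq:se0}\\
\bm\Sigma_{t+1}&=\frac{\sigma^2}{\xi}\bm I+\omega\,\E[\bm e_{t,\beta}\bm e_{t,\beta}^H],\label{eq:se}
\end{align}
where these two expectations also average over $\beta\sim p_\beta$.

Theorem~4 of \cite{LiuYu} concerns the error probabilities of the model (\ref{eq:decoupled})--(\ref{eq:se}), and so do all the results below. As in \cite{LiuYu}, the theory of state evolution supplies their interpretation for the algorithm, with $M\to\infty$ taken after the large-system limit. None of our proofs uses that theory.

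\begin{theorem}\label{thm:state}
For all $M\ge1$ and $t\ge0$, we have $\bm\Sigma_t=\tau_t^2\bm I$, where
\begin{equation}\label{eq:tau}
\frac{\sigma^2}{\xi}\le\tau_t^2\le\tau_0^2=\frac{\sigma^2}{\xi}+\omega\epsilon\,\E[\beta].
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:state}.
\end{IEEEproof}

Although $\tau_t^2$ depends on $M$ and $t$, the two bounds do not. Nothing more about the state will be needed.

\subsection{Device Activity Detector}

\begin{definition}[\cite{LiuYu}]
User $n$ is declared active at iteration $t$ when $\|\hat{\bm X}_{t,\beta_n}\|^2$ exceeds
\begin{equation}
\theta_{t,n}=\frac{M\log(1+\beta_n/\tau_t^2)}{\tau_t^{-2}-(\tau_t^2+\beta_n)^{-1}} .
\end{equation}
The missed detection probability $\PMD$ is the probability of a wrong decision given $\alpha=1$. The false alarm probability $\PFA$ is the same given $\alpha=0$.
\end{definition}

Suppressing the dependence on $t$, $n$ and $M$, let $s=\beta_n/\tau_t^2$ and
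\begin{align}
b&=\frac{\log(1+s)}{s}=\int_0^1\frac{dr}{1+rs},\label{eq:b}\\
c&=(1+s)\,b=\int_0^1\frac{1+s}{1+rs}\,dr.\label{eq:c}
\end{align}
The threshold is then
\begin{equation}\label{eq:theta}
\theta_{t,n}=M(\tau_t^2+\beta_n)\,b=M\tau_t^2\,c .
\end{equation}
The integrals show that, as $s$ increases from $0$, $b$ decreases strictly from $1$ and $c$ increases strictly from $1$. Moreover, $c-b=\log(1+s)=\log(c/b)$, so that
\begin{equation}\label{eq:D}
D:=J(b)=J(c)>0.
\end{equation}
Hence the parameters $\nu=-\sqrt{2J(b)}$ and $\varsigma=\sqrt{2J(c)}$ of \cite{LiuYu} differ only in sign.

\section{Performance of the AMP Based Detector}\label{sec:finite}

We first keep $M$ finite and bound each error probability from both sides.

\begin{theorem}\label{thm:finite}
For all $M\ge1$, $t\ge0$ and $n$,
\begin{align}
1-\frac{w(b)+\frac1{12}}{M}&\le(1-b)\sqrt{2\pi M}\,e^{MD}\PMD\le1,\label{eq:finMD}\\
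1-\frac{w(c)+\frac1{12}}{M}&\le(c-1)\sqrt{2\pi M}\,e^{MD}\PFA\le1.\label{eq:finFA}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:finite}.
\end{IEEEproof}

The two errors have the same exponent $D$. This is to be expected from Chernoff's theory \cite{Chernoff}, since the detector is a likelihood ratio test with threshold one.

\section{Asymptotic Performance with Massive MIMO}\label{sec:asym}

\subsection{Asymptotically Perfect Activity Detection}

We now let $M$ grow. The following is \cite[Theorem~4]{LiuYu}, with its two formulas corrected and its constants made explicit.

\begin{theorem}\label{thm:main}
Fix $\beta_{\min}>0$. Let $b_*,c_*,D_*$ be the values of (\ref{eq:b}), (\ref{eq:c}), (\ref{eq:D}) at $s_*=\beta_{\min}/\tau_0^2$, which are independent of $M$, $t$ and $n$. For all $M\ge1$, all $t\ge0$ and every user with $\beta_n\ge\beta_{\min}$,
\begin{equation}\label{eq:gap}
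b\le b_*<1<c_*\le c,\qquad -\nu=\varsigma\ge\sqrt{2D_*}>0,
\end{equation}
and
\begin{align}
\PMD&=\frac{\exp(-\frac12M\nu^2)}{(1-b)\sqrt{2\pi M}}\left(1+O\Big(\frac1M\Big)\right),\label{eq:MD}\\
\PFA&=\frac{\exp(-\frac12M\varsigma^2)}{(c-1)\sqrt{2\pi M}}\left(1+O\Big(\frac1M\Big)\right).\label{eq:FA}
\end{align}
Both $O(1/M)$ terms lie in $[-\kappa/M,0]$, where $\kappa=\frac1{12}+\max\{w(b_*),w(c_*)\}$. Furthermore,
\begin{multline}\label{eq:zero}
\PMD+\PFA\\
\le\left(\frac1{1-b_*}+\frac1{c_*-1}\right)\frac{e^{-MD_*}}{\sqrt{2\pi M}},
\end{multline}
so both probabilities tend to zero as $M\to\infty$, uniformly over these users and over all iterations.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

For any one user we may take $\beta_{\min}=\beta_n$, so a common lower bound on the gains is needed only for uniformity in $n$. No condition is placed on the load $\omega\epsilon$. Since the bounds are uniform in $t$, they remain valid at any limit point of $(\tau_t^2)_{t\ge0}$, and in particular at convergence of the state evolution.

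\subsection{Comparison with the Original Formulas}

In place of (\ref{eq:MD}) and (\ref{eq:FA}), \cite[Theorem~4]{LiuYu} states that
\begin{align}
\PMD={}&-\frac{e^{-M\nu^2/2}}{2\sqrt{2\pi M}}\left(\frac1{b-1}+\frac1\nu\right)\nonumber\\
&\qquad+o\big(e^{-M}/\sqrt M\big),\label{eq:oldMD}\\
\PFA={}&\frac{e^{-M\varsigma^2/2}}{2\sqrt{2\pi M}}\left(\frac1{c-1}+\frac1\varsigma\right)\nonumber\\
&\qquad+o\big(e^{-M}/\sqrt M\big).\label{eq:oldFA}
\end{align}
These formulas do not hold in general.

\begin{proposition}\label{prop:printed}
Fix $t$ and $n$. Each of (\ref{eq:oldMD}) and (\ref{eq:oldFA}) holds if and only if $M(D-1)\to+\infty$ as $M\to\infty$. In particular, both fail at every iteration for a user with $\beta_n\le\sigma^2/\xi$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:printed}.
\end{IEEEproof}

Thus the printed formulas are valid exactly when their remainder absorbs their leading term, and they then follow from Theorem~\ref{thm:main}. The different prefactors can be traced to \cite[Appendix~E]{LiuYu}. There the second term of the uniform expansion acquires an extra factor $1/2$, without which the terms in $1/\nu$ and $1/\varsigma$ would cancel. The other assertions of the original theorem are unaffected and are contained in (\ref{eq:gap}) and (\ref{eq:zero}).

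\section{Numerical Example}\label{sec:num}

Take $s=1$, as is the case at $t=0$ for a user with $\beta_n=\tau_0^2$. Then $b=\log2$, $c=2\log2$ and $D\approx0.0597$. Table~\ref{tab} lists the intervals, rounded outward, in which Theorem~\ref{thm:finite} places the normalized error probabilities. At $M=256$ they already exclude the values predicted by the leading terms of (\ref{eq:oldMD}) and (\ref{eq:oldFA}).

\begin{table}[h]
\centering
\caption{Error probabilities multiplied by $\sqrt{2\pi M}\,e^{MD}$, for $s=1$}\label{tab}
\begin{tabular}{lcc}
\hline
 & Missed detection & False alarm\\
\hline
$M=64$ & $[2.87,\,3.26]$ & $[2.20,\,2.59]$\\
$M=256$ & $[3.16,\,3.26]$ & $[2.49,\,2.59]$\\
$M=1024$ & $[3.23,\,3.26]$ & $[2.56,\,2.59]$\\
\hline
Limit from Theorem~\ref{thm:main} & $3.259$ & $2.589$\\
Leading terms in \cite{LiuYu} & $3.077$ & $2.742$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

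Asymptotically perfect activity detection rests on two facts. The effective noise of AMP with the MMSE denoiser is isotropic and never exceeds its initial level, and the two detection errors are opposite tails of one gamma density. The first fact follows from the definition of the denoiser, and one derivative estimates both tails. Together they give the theorem of Liu and Yu with exact prefactors and with bounds valid for any number of antennas.

\appendices

\section{Proof of Theorem~\ref{thm:state}}\label{app:state}

For fixed $\beta$ we have $\E[\bm X_\beta\bm X_\beta^H]=\epsilon\beta\bm I$, so (\ref{eq:se0}) gives the case $t=0$. Suppose that $\bm\Sigma_t=\tau_t^2\bm I$. Fix $\beta$, drop the subscripts, and let $\bm C=\E[\bm e\bm e^H]$.

For any unitary $\bm Q$, the pair $(\bm Q\bm X,\bm Q\hat{\bm X})$ has the same law as $(\bm X,\hat{\bm X})$, and its estimation error is
\[
\bm Q\bm X-\E[\bm Q\bm X\,|\,\bm Q\hat{\bm X}]=\bm Q\bm e .
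\]
Hence $\bm Q\bm C\bm Q^H=\bm C$ for all unitary $\bm Q$, which forces $\bm C=m_\beta\bm I$ for some $m_\beta\ge0$. The conditional mean has no larger mean-squared error than the estimate $\bm0$, so
\[
Mm_\beta=\E\|\bm e\|^2\le\E\|\bm X\|^2=M\epsilon\beta .
\]
By (\ref{eq:se}), $\bm\Sigma_{t+1}=(\sigma^2/\xi+\omega\E[m_\beta])\bm I$, and this scalar satisfies (\ref{eq:tau}). The theorem follows by induction.

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Given $\alpha$, the entries of $\hat{\bm X}_{t,\beta_n}$ are independent $\CN(0,\tau_t^2+\alpha\beta_n)$ by Theorem~\ref{thm:state}. So $\|\hat{\bm X}_{t,\beta_n}\|^2/(M(\tau_t^2+\alpha\beta_n))$ is an average of $M$ independent unit-mean exponential variables, and it has density
\[
f(u)=\frac{M^Mu^{M-1}e^{-Mu}}{(M-1)!},\qquad u>0.
\]
By (\ref{eq:theta}),
\begin{equation}\label{eq:tails}
\PMD=\int_0^bf,\qquad\PFA=\int_c^\infty f .
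\end{equation}
(These integrals are the incomplete gamma ratios to which \cite[Theorem~4]{LiuYu} refers.)

Let $g(u)=uf(u)/M=(Mu)^Me^{-Mu}/M!$. Then $g'(u)=(1-u)f(u)$, and therefore, for $u\neq1$,
\begin{equation}\label{eq:key}
\boxed{\ \frac{d}{du}\,\frac{g(u)}{1-u}=\left(1+\frac{w(u)}{M}\right)f(u).\ }
\end{equation}
Let $x$ be $b$ or $c$, and let $P$ be the corresponding integral in (\ref{eq:tails}). Integrate (\ref{eq:key}) over the same range. Since $g$ vanishes at $0$ and at $\infty$, the left side gives $g(x)/|1-x|$. Since the range extends from $x$ away from $1$, we have $0\le w(u)\le w(x)$ on it. Hence
\begin{equation}\label{eq:sandwich}
P\le\frac{g(x)}{|1-x|}\le\left(1+\frac{w(x)}{M}\right)P .
\end{equation}

Stirling's formula \cite{Robbins} states that $M!=\sqrt{2\pi M}\,(M/e)^Me^{r_M}$ with $0<r_M<1/(12M)$ for all $M\ge1$. Thus $g(x)=e^{-MJ(x)-r_M}/\sqrt{2\pi M}$, where $J(x)=D$. By (\ref{eq:sandwich}), the quantity $|1-x|\sqrt{2\pi M}\,e^{MD}P$ is at most $1$ and at least
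\[
\frac{e^{-r_M}}{1+w(x)/M}\ge e^{-r_M-w(x)/M}\ge1-\frac{w(x)+\frac1{12}}{M}.
\]
This proves (\ref{eq:finMD}) and (\ref{eq:finFA}).

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Theorem~\ref{thm:state} gives $s\ge s_*>0$, so $b\le b_*<1<c_*\le c$ by (\ref{eq:b}) and (\ref{eq:c}). The monotonicity noted after (\ref{eq:Jw}) then gives $D\ge D_*>0$, $w(b)\le w(b_*)$ and $w(c)\le w(c_*)$. This proves (\ref{eq:gap}). Inserting these bounds and $D=\nu^2/2=\varsigma^2/2$ into Theorem~\ref{thm:finite} yields (\ref{eq:MD})--(\ref{eq:zero}).

\section{Proof of Proposition~\ref{prop:printed}}\label{app:printed}

Let $x$ be $b$ or $c$, let $P$ be the corresponding error probability, and let $\tilde P$ be the leading term of (\ref{eq:oldMD}) or (\ref{eq:oldFA}). Theorem~\ref{thm:main} with $\beta_{\min}=\beta_n$ gives
\[
P-\tilde P=\frac{e^{-MD}}{2\sqrt{2\pi M}}\big(\Delta(x)+O(1/M)\big),
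\]
where
\[
\Delta(x)=\frac1{|1-x|}-\frac1{\sqrt{2J(x)}} .
\]
By Taylor's theorem, $2J(x)=(1-x)^2/y^2$ for some $y$ strictly between $x$ and $1$. Hence $\Delta(x)$ is a continuous function of $s>0$ that never vanishes. By (\ref{eq:tau}), $s$ stays in the compact interval $[\beta_n/\tau_0^2,\ \beta_n\xi/\sigma^2]$ as $M$ varies. So $|\Delta(x)|$ stays between two positive constants, and $|P-\tilde P|$ has exact order $e^{-MD}/\sqrt M$. This is $o(e^{-M}/\sqrt M)$ if and only if $M(D-1)\to+\infty$.

Finally, if $\beta_n\le\sigma^2/\xi$, then $s\le1$ and $1<c<1+s\le2$. Therefore $D<J(2)=1-\log2$ for all $M$ and $t$, and the condition fails.

\end{document}
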